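\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,geometry}

\title{Universal coverings of piecewise hereditary algebras\\ through the hereditary heart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\tD}{\widetilde{\mathcal D}}
\newcommand{\tH}{\widetilde{\mathcal H}}
\newcommand{\XX}{\mathbb X}

\begin{document}
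\maketitle

\begin{abstract}
We give a short proof of Le Meur's theorem that a piecewise hereditary algebra has a universal Galois covering, with a free group of automorphisms that is a derived invariant. We lift the hereditary $t$-structure to an arbitrary covering and then argue by induction on length or on rank. No tilting object is mutated, and nothing is assumed on the tilting graph.
\end{abstract}

\section*{Introduction}

We work over an algebraically closed field $k$. An \emph{algebra} is a basic, connected, finite dimensional $k$-algebra $A$. We regard it as a $k$-category whose objects are the members $e_x$ of a complete set of primitive orthogonal idempotents. It is \emph{piecewise hereditary} if $\cD^b(\md A)$ is triangle equivalent to $\cD^b(\cH)$ for a $\Hom$-finite hereditary abelian $k$-category $\cH$. It is \emph{of type $Q$} if one can take $\cH=\md kQ$ for a finite acyclic quiver $Q$.

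Galois coverings \cite{gabriel} relate the modules over $A$ to the modules over a larger and often simpler category. One would like a single covering to dominate all the connected ones, as in topology. For path algebras, the universal covering of the quiver does this. Le Meur \cite{lemeur} extended this fact to piecewise hereditary algebras. The purpose of this text is to give a simpler proof of his result, in the following form.

\begin{Thm}\label{main}
Let $A$ be piecewise hereditary. There is a connected Galois covering $\widehat F\colon\widehat\cC\to A$, whose group $\pi_1(A)$ is free, with the following property. For every connected Galois covering $F\colon\cC\to A$ with group $G$, there are an automorphism $\varphi$ of $A$ fixing all objects and a Galois covering $q\colon\widehat\cC\to\cC$ such that $Fq=\varphi\widehat F$. The group $N$ of $q$ fits into an exact sequence
\[1\to N\to\pi_1(A)\to G\to1 .\]
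Up to isomorphism, $\pi_1(A)$ is determined by $\cD^b(\md A)$. If $A$ is of type $Q$, it is the fundamental group $\pi_1(Q)$ of the underlying graph of $Q$. If $A$ is not of type $Q$ for any $Q$, its rank equals $\dim_k\HH^1(A)$, and both numbers are zero.
\end{Thm}

In \cite{lemeur} the graph of tilting objects of $\cH$ is assumed to be connected. For categories without non-zero projectives, connectedness was proved in type $Q$ by Happel and Unger \cite{hu}, and in general by Fu and Geng \cite{fg}. Our proof uses neither the assumption nor these results.

The two other main statements of \cite{lemeur} follow as well. Call $A$ \emph{simply connected} if all its connected Galois coverings have trivial group.

\begin{Cor}\label{cor}
A piecewise hereditary algebra $A$ is simply connected if and only if $\HH^1(A)=0$. In type $Q$, this happens exactly when $Q$ is a tree.
\end{Cor}

Skowro\'nski \cite{skowronski} asked whether the first equivalence holds for all tame triangular algebras. Ignatev \cite{ignatev} has recently shown that both implications fail in that generality.

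\begin{Thm}\label{covers}
Let $A$ be of type $Q$ and let $\cC\to A$ be a connected Galois covering with group $G$. Then $\cD^b(\md\cC)\simeq\cD^b(\md kQ')$ for some Galois covering of quivers $Q'\to Q$ with group $G$.
\end{Thm}

Let us explain the method. A Galois covering with group $G$ amounts to a $G$-grading of $A$, and the difficulty is to know which objects of $\cD^b(\md A)$ can be graded. Le Meur carries this property along chains of transformations between tilting complexes. He then builds a bijection between the coverings of derived equivalent algebras. From \cite{lemeur,lemeur-tilting} we keep the reduction to two model categories, here $\md kQ$ and $\coh\XX$, and the use of a lifted tilting complex to produce a covering. The rest is replaced by three observations.
\begin{enumerate}
\item For any grading of $A$, kernels and cokernels in $\cH$ of homogeneous maps can be graded. In $\md kQ$, a length argument then grades the simple and the projective modules. In $\coh\XX$, a rank argument grades a line bundle, and from it the canonical tilting bundle.
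\item A $kQ$-module without self-extensions can be graded by $\pi_1(Q)$. This produces $\widehat\cC$.
\item Since $kQ$ has no relations, it acts by actual chain maps on a tilting complex. One tensor functor then compares $\widehat\cC$ with any other covering.
\end{enumerate}

Several of the tools have earlier sources. Gradings are moved along derived equivalences in \cite{asashiba,rouquier}, and $t$-structures are pulled back along faithful functors in \cite{mms,polishchuk}. Our reductions of length and of rank are modelled on those of Ringel \cite{ringel-braid} and Meltzer \cite{meltzer} for exceptional sequences, though we do not use their transitivity theorems. The second observation is known: it follows from Ringel's theorem on tree modules \cite{ringel-tree}, see \cite{franzen}. We prove it directly, by an infinitesimal form of Weist's iterated torus localisation \cite{weist}.

Section~\ref{s1} fixes the notation. Section~\ref{s2} lifts $\cH$ to a covering. Sections~\ref{s3} and~\ref{s4} treat $\md kQ$ and $\coh\XX$ respectively, and Section~\ref{s5} deduces the three results above.

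\section{Conventions and standard facts}\label{s1}

\paragraph{Derived categories}
Modules are finite dimensional right modules, and functors are $k$-linear. For an algebra $\Lambda$ we put $P_x=e_x\Lambda$, so that $\Hom(P_x,P_y)=e_y\Lambda e_x$. We call $\Lambda$ \emph{triangular} if its quiver has no oriented cycle. Its global dimension is then finite, and we identify $\cD(\Lambda)=\cD^b(\md\Lambda)$ with the bounded homotopy category of projective modules. A \emph{tilting complex} is a multiplicity-free object $T$ which generates $\cD(\Lambda)$ as a thick subcategory and satisfies $\Hom(T,T[m])=0$ for $m\neq0$. We use the following facts.
\begin{enumerate}
\item[(F1)] A piecewise hereditary algebra is of type $Q$, or is derived equivalent to $\coh\XX$ for a weighted projective line $\XX$ \cite{happel-inv,hr}. In the second case one may assume that there are at least three weights $\geqslant2$, since otherwise the algebra is of type $\widetilde{\mathbb A}$ \cite{gl}.
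\item[(F2)] Let $\cH$ be $\md kQ$ or $\coh\XX$. Each indecomposable object of $\cD^b(\cH)$ lies in some $\cH[i]$, and $\Hom(\cH[i],\cH[j])=0$ unless $j\in\{i,i+1\}$. A non-zero object of $\cH$ has non-zero class in $K_0(\cH)\otimes\mathbb Q$.
\item[(F3)] A piecewise hereditary algebra is triangular. Indeed, by (F2) a cycle of non-zero non-isomorphisms between the $P_x$ would stay in one $\cH[i]$. The lemma of Happel and Ringel \cite[4.1, 4.2]{hari} excludes such cycles among the indecomposable summands of an object of $\cH$ without self-extensions.
\item[(F4)] A $kQ$-module $M$ with $\Ext^1(M,M)=0$ is determined by its dimension vector, since its orbit in the affine space of representations is open.
\item[(F5)] Let $\mathcal S$ be a class of objects of an abelian $k$-category, each with endomorphism ring $k$, such that there is no non-zero map between non-isomorphic members. The objects with a finite filtration by members of $\mathcal S$ form a subcategory closed under kernels, cokernels and extensions. Its simple objects are the members of $\mathcal S$ \cite[1.2]{ringel-species}.
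\end{enumerate}

\paragraph{Coverings and gradings}
Let a group $G$ act on a $k$-category $\cC$, freely on objects. A $G$-invariant functor $F\colon\cC\to\mathcal B$ is a \emph{Galois covering with group $G$} if it identifies the objects of $\mathcal B$ with the $G$-orbits and all the maps $\bigoplus_g\cC(ga,b)\to\mathcal B(Fa,Fb)$ are bijective. It is \emph{connected} if $\cC$ is connected and locally bounded.

A \emph{$G$-grading} of $\Lambda$ is a decomposition $\Lambda=\bigoplus_g\Lambda_g$ with $\Lambda_g\Lambda_h\subseteq\Lambda_{gh}$ and $e_x\in\Lambda_1$. The smash product $\Lambda\#G$ is the locally bounded category with objects $(g,x)$ and morphism spaces
\[(\Lambda\#G)\bigl((g,x),(h,y)\bigr)=e_y\Lambda_{h^{-1}g}e_x .\]
The group acts by left multiplication on the first coordinate, and $\Lambda\#G\to\Lambda$ is a Galois covering. Every Galois covering $F\colon\cC\to\Lambda$ has this form: choose an object $\tilde x$ above each $x$ and set $e_y\Lambda_ge_x=F(\cC(g\tilde x,\tilde y))$; see \cite{cm,green}.

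\paragraph{Graded complexes}
Let $\Lambda$ be triangular and $G$-graded. The \emph{$G$-translate} ${}^gM$ of a graded module $M$ is given by $({}^gM)_{gu}=M_u$. A map has \emph{degree $g$} if it sends degree $u$ to degree $gu$ for all $u$. Let $\tD(\Lambda)$ be the bounded homotopy category of finite direct sums of modules ${}^gP_x$, all maps having degree $1$. This is the bounded derived category of graded modules, or equivalently $\cD^b(\md\Lambda\#G)$. It is a Krull--Schmidt category, and its Grothendieck group has the basis $[{}^gP_x]$.

We call the objects of $\tD(\Lambda)$ \emph{graded}, and regard them in $\cD(\Lambda)$ by forgetting the grading. An object of $\cD(\Lambda)$ is \emph{gradable} if it is isomorphic to a graded one. The symbols $\Hom$ and $\End$ without subscript refer to $\cD(\Lambda)$. Splitting chain maps and homotopies into homogeneous components gives, for graded $X$ and $Y$,
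\begin{equation}\label{hom}
\Hom(X,Y)=\bigoplus_{g\in G}\Hom_{\tD(\Lambda)}({}^gX,Y),
\end{equation}
where the summand indexed by $g$ consists of the maps of degree $g$. So a non-zero $\Hom$-space contains a non-zero homogeneous map, and in a one-dimensional $\Hom$-space every map is homogeneous.

If $T_1,\dots,T_n$ are graded, then $\End(\bigoplus T_i)$ is $G$-graded. Its smash product with $G$ is the full subcategory of $\tD(\Lambda)$ on the objects ${}^gT_i$. Finally, the dual $\Lambda^*$ is a graded bimodule, so the Serre functor $-\otimes_\Lambda\Lambda^*$ of $\cD(\Lambda)$ preserves gradability.

\section{Lifting the hereditary heart to a covering}\label{s2}

We begin with a general criterion for a covering to be connected.

\begin{lem}\label{conn}
Let $\Lambda$ be triangular and $G$-graded. Let $T=T_1\oplus\dots\oplus T_n$ be a tilting complex with $\End(T)$ triangular, where the $T_i$ are graded and are indecomposable in $\cD(\Lambda)$. Then the ${}^gT_i$ generate $\tD(\Lambda)$ as a triangulated category. If $\Lambda\#G$ is connected, then so is $\End(T)\#G$.
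\end{lem}

\begin{proof}
Number the summands so that $\Hom(T_i,T_j)=0$ for $i>j$, and let $Y$ be graded. A homogeneous basis of $\bigoplus_m\Hom(T_n[m],Y)$ defines a morphism of $\tD(\Lambda)$ from a finite sum of objects ${}^gT_n[m]$ to $Y$. As $\End(T_n)=k$, its cone receives no non-zero map from a shift of $T_n$. Replace $Y$ by this cone and repeat with $T_{n-1},\dots,T_1$. By the numbering, each step preserves the vanishing already obtained. The last cone receives no non-zero map from a shift of $T$, so it is zero. This proves the first claim.

Suppose that the ${}^gT_i$ fall into two non-empty classes with no non-zero morphism between them. The classes generate two mutually orthogonal triangulated subcategories, whose direct sum is $\tD(\Lambda)$. Each indecomposable object ${}^gP_x$ lies in one of the two. If $\Lambda\#G$ is connected, they all lie in the same one. Since they generate $\tD(\Lambda)$, the other one is zero, a contradiction.
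\end{proof}

For the rest of the section, $A$ is a piecewise hereditary algebra with a grading by an arbitrary group $G$. We write $\cD=\cD(A)$ and $\tD=\tD(A)$, and we identify $\cD$ with $\cD^b(\cH)$, where $\cH$ is $\md kQ$ or $\coh\XX$. Let $\tH$ be the full subcategory of $\tD$ formed by the graded objects which lie in $\cH$.

An indecomposable object of $\tD$ may decompose in $\cD$. However, its summands are numerically alike.

\begin{lem}\label{prop}
Let $X$ be indecomposable in $\tD$, and let $Y$ be a non-zero direct summand of $X$ in $\cD$. There is a rational number $c>0$ such that
\[\dim\Hom(W,Y)=c\,\dim\Hom(W,X)\]
for every graded $W$. In particular, $[Y]=c[X]$ in $K_0(\cD)\otimes\mathbb Q$.
\end{lem}

\begin{proof}
The algebra $R=\End(X)$ is graded, and $R_1=\End_{\tD}(X)$ is local. A graded left ideal of $R$ is proper if and only if its part of degree $1$ lies in the radical of $R_1$. Hence there is a largest proper graded left ideal $J$. Once the grading is forgotten, every simple graded left $R$-module is therefore isomorphic to $L=R/J$.

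Let $e\in R$ be the projection onto $Y$, and put $c=\dim eL/\dim L$. A graded composition series shows that $\dim eM=c\dim M$ for every finite dimensional graded left $R$-module $M$. Taking $M=R$ gives $c>0$, and taking $M=\Hom(W,X)$ gives the formula. The last assertion follows from the case $W=P_x[m]$.
\end{proof}

\begin{prop}\label{heart}
Every graded object is a direct sum of shifts of objects of $\tH$. The category $\tH$ is the heart of a bounded $t$-structure on $\tD$, and the forgetful functor $\tH\to\cH$ is exact.
\end{prop}

\begin{proof}
Let $X$ be indecomposable in $\tD$, and let $Y\in\cH[i]$ and $Y'\in\cH[j]$ be indecomposable summands of $X$ in $\cD$. Some $P_x[m]$ has a non-zero map to $X$. By \ref{prop}, it has non-zero maps to both $Y$ and $Y'$, so $|i-j|\leqslant1$ by (F2). If $|i-j|=1$, then by \ref{prop} the objects $Y[-i]$ and $Y'[-j]$ of $\cH$ have classes which are negative multiples of each other. A suitable non-zero direct sum of copies of them then has class zero, contradicting (F2). Thus $X\in\cH[i]$, which proves the first claim.

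Now take the preimages in $\tD$ of the two halves of the standard $t$-structure of $\cD^b(\cH)$. They satisfy the orthogonality axiom by \eqref{hom}. The first claim provides (split) truncation triangles and boundedness. The forgetful functor is $t$-exact by construction, hence exact on hearts.
\end{proof}

In particular, \emph{the kernel, image and cokernel in $\cH$ of a homogeneous map between objects of $\tH$ are gradable}. So is the middle term of an extension whose class is homogeneous. We use this below without further mention.

\begin{prop}\label{simple}
Assume that every object of $\tH$ has finite length. Then every object of $\cH$ has finite length, and the simple objects of $\cH$ are gradable.
\end{prop}

\begin{proof}
Length in $\tH$ defines a $G$-invariant homomorphism $\ell$ from $K_0(\tD)=K_0(\tH)$ to $\mathbb Z$. Let $S$ be simple in $\tH$, and suppose that ${}^gS\simeq S$. In the finite sum $[S]=\sum n_{h,x}[{}^hP_x]$ we then have $n_{gh,x}=n_{h,x}$. So $g$ has finite order, and this order divides $\sum n_{h,x}\,\ell(P_x)=\ell(S)=1$. Hence $g=1$.

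Let $S$ and $S'$ be simple in $\tH$. By \eqref{hom} and Schur's lemma, $\Hom(S,S')$ is one-dimensional if $S'$ is isomorphic to a $G$-translate of $S$, and is zero otherwise. So (F5) applies to the simple objects of $\tH$, regarded in $\cH$. Let $\mathcal W\subseteq\cH$ be the resulting subcategory; it contains all the objects of $\tH$. The objects of $\cD^b(\cH)$ with cohomology in $\mathcal W$ form a thick subcategory. By \ref{heart} it contains every graded object, and in particular $A$. Therefore $\mathcal W=\cH$, and both claims follow from (F5).
\end{proof}

\section{Algebras of type $Q$}\label{s3}

In this section we fix an algebra $A$ and a triangle equivalence $\Theta\colon\cD(kQ)\to\cD(A)$. We construct $\widehat\cC$ and compare it with an arbitrary grading of $A$. Paths are composed like maps, so an arrow $i\to j$ lies in $e_jkQe_i$. Put $T_i=\Theta(e_ikQ)$.

Choose a spanning tree of $Q$, and let $\pi=\pi_1(Q)$ be the free group on the remaining arrows. Grade $kQ$ by $\pi$: the arrows of the tree have degree $1$, and each other arrow is its own degree. Then $kQ\#\pi$ is the path category of the universal covering of $Q$, so it is connected.

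\paragraph{Two lifting results}

\begin{lem}\label{proj}
The objects $T_i$ are gradable for every grading of $A$.
\end{lem}

\begin{proof}
Use $\Theta$ to apply Section~\ref{s2} with $\cH=\md kQ$. The objects of $\tH$ have finite length, so the simple $kQ$-modules are gradable by \ref{simple}. Let $M$ have maximal length among the non-zero gradable quotients of $e_ikQ$.

If $M$ is not projective, there is a non-zero homogeneous class in $\Ext^1(M,S)$ for some simple module $S$. Its middle term $M'$ is gradable. As the extension does not split, $S$ lies in the radical of $M'$. So $M'$ has the same simple top as $M$, and it is a longer quotient of $e_ikQ$, which is impossible. Hence $M=e_ikQ$.
\end{proof}

\begin{lem}\label{rigid}
Every $kQ$-module $M$ with $\Ext^1(M,M)=0$ admits a $\pi$-grading.
\end{lem}

\begin{proof}
Let $M_a$ be the operator by which an arrow $a$ acts. Consider the decompositions $M=\bigoplus_sV_s$ into non-zero subspaces, each contained in some $Me_i$, such that every $M_a$ has at most one non-zero block in each row and in each column. The non-zero spaces $Me_i$ form such a decomposition. Choose one with as many summands as possible.

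Let $\Delta$ be the graph whose vertices are the indices $s$, with an edge $s\to s'$ labelled $a$ for each non-zero block $V_s\to V_{s'}$ of $M_a$. It suffices to show that $\Delta$ is a forest. For then we can assign degrees $d(s)\in\pi$ to the spaces $V_s$ so that $d(s')=d(s)\deg(a)$ along every edge.

Suppose that an edge $\varepsilon$, labelled $b$, lies on an unoriented cycle. Let $\eta_b$ be the corresponding block of $M_b$, extended by zero, and put $\eta_a=0$ for $a\neq b$. Since $\Ext^1(M,M)=0$, there is $\partial\in\bigoplus_i\End_k(Me_i)$ such that $\partial M_a-M_a\partial=\eta_a$ for all $a$. Let $\partial_s$ be its diagonal block on $V_s$. The block $m\colon V_s\to V_{s'}$ of an edge is alone in its row and in its column, so
\[
\partial_{s'}m-m\partial_s=\delta m,\qquad\text{where $\delta=1$ for $\varepsilon$ and $\delta=0$ for the other edges.}
\]
Thus $m$ maps the generalised $\lambda$-eigenspace of $\partial_s$ into the generalised $(\lambda+\delta)$-eigenspace of $\partial_{s'}$. These eigenspaces therefore form a decomposition of the kind considered. By maximality, each $\partial_s$ has a single eigenvalue $\lambda_s$, and so $\lambda_{s'}-\lambda_s=\delta$ along every edge. Summing around the cycle gives $1=0$ in $k$, which is absurd.
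\end{proof}

\paragraph{The universal grading}
For each object $x$ of $A$, choose $X_x\in\cD(kQ)$ and an isomorphism $\Theta X_x\simeq P_x$. By (F2), $X_x$ is a shift of a $kQ$-module without self-extensions. Using \ref{rigid}, fix a $\pi$-grading of each $X_x$. Then $E=\End(\bigoplus_xX_x)$ is $\pi$-graded, and $\Theta$ induces an isomorphism $\theta\colon E\to A$ with $\theta(e_x)=e_x$. We define
\[\widehat F\colon\ \widehat\cC=E\#\pi\longrightarrow E\xrightarrow{\ \theta\ }A .\]
This is a Galois covering with group $\pi$. It is connected by (F3) and \ref{conn}.

\begin{prop}\label{compare}
Let $A$ be graded by a group $G$. There are a homomorphism $\rho\colon\pi\to G$, elements $g_x\in G$, and an algebra isomorphism $\psi\colon E\to A$ with $\psi(e_x)=e_x$, such that
\[\psi(e_yE_we_x)\subseteq A_{g_y^{-1}\rho(w)g_x}\qquad\text{for all $x$, $y$ and all $w\in\pi$.}\]
\end{prop}

\begin{proof}
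Grade the $T_i$ by \ref{proj}, and put $T=\bigoplus T_i$. The radical of $\End(T)\simeq kQ$ is $\mathfrak r=\bigoplus_{i\neq j}\Hom(T_i,T_j)$, so $\mathfrak r$ and $\mathfrak r^2$ are graded. We can thus choose a homogeneous chain map $f_a\colon T_i\to T_j$ for each arrow $a\colon i\to j$, so that these maps give a basis of $\mathfrak r/\mathfrak r^2$. After replacing the $T_i$ by $G$-translates, $f_a$ has degree $1$ for every arrow $a$ of the spanning tree. Define $\rho$ by $\rho(a)=\deg f_a$ on the other arrows.

Since $kQ$ has no relations, the $f_a$ make $T$ a complex of $kQ$-$A$-bimodules. The resulting map $kQ\to\End(T)$ is surjective, hence bijective by dimension. Consider the triangle functor
\[\Phi=-\otimes_{kQ}T\colon\cD(kQ)\to\cD(A),\qquad\Phi(e_ikQ)=T_i .\]
It is bijective on morphisms between shifts of $kQ$, so it is fully faithful. Its essential image is thick and contains $T$, so it is an equivalence. If $X$ is $\pi$-graded, then $\Phi X$ is $G$-graded by $\deg(m\otimes z)=\rho(\deg m)\deg z$, and $\Phi$ takes maps of degree $w$ to maps of degree $\rho(w)$.

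Choose $Y_x$ with $\Phi Y_x\simeq P_x$. It is also a shift of a module without self-extensions. For all $i$ and $m$, the equivalences $\Phi$ and $\Theta$ give
\[\Hom(e_ikQ,Y_x[m])\simeq\Hom(T_i,P_x[m])\simeq\Hom(e_ikQ,X_x[m]).\]
So $Y_x$ and $X_x$ are concentrated in the same cohomological degree and have the same dimension vector. By (F4) they are isomorphic. Hence there is an isomorphism $u_x\colon\Phi X_x\to P_x$. It is homogeneous because $\Hom(\Phi X_x,P_x)\simeq\End(P_x)=k$; call its degree $g_x^{-1}$. The formula $\psi(f)=u_y\Phi(f)u_x^{-1}$, for $f\colon X_x\to X_y$, defines the required isomorphism.
\end{proof}

\section{Algebras derived equivalent to a weighted projective line}\label{s4}

In this section $\cD(A)$ is identified with $\cD^b(\cH)$, where $\cH=\coh\XX$ and $\XX$ has weights $p_1,\dots,p_t\geqslant2$ at points $\lambda_1,\dots,\lambda_t$, with $t\geqslant3$. Our aim is the following.

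\begin{prop}\label{canonical}
The algebra $A$ is simply connected, and $\HH^1(A)=0$.
\end{prop}

We need only the basic description of $\coh\XX$ from \cite{gl}. Write $\tau[1]$ for the Serre functor and $\chi$ for the Euler form.
\begin{enumerate}
\item[(W1)] An indecomposable sheaf is a vector bundle or a torsion sheaf. The rank vanishes exactly on torsion sheaves, and non-zero torsion sheaves have positive degree. A non-zero subsheaf of a vector bundle is a vector bundle. For some integer $p\geqslant1$ and some constant $\kappa$, the Riemann--Roch formula reads
\begin{equation}\label{rr}
\sum_{j=1}^{p}\chi(X,\tau^jY)=\kappa\rk X\rk Y+\rk X\deg Y-\rk Y\deg X .
\end{equation}
\item[(W2)] Sheaves of finite length with disjoint supports have no maps or extensions between them. Those supported at $\lambda_i$ form a tube of rank $p_i$. Its $p_i$ simple objects are permuted cyclically by $\tau$. An indecomposable $U$ in the tube is uniserial, with composition factors $S,\tau S,\tau^2S,\dots$ from the top. If $p_i$ does not divide its length, then $\chi(U,U)=1$.
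\item[(W3)] The line bundles are the $\cO(\vec x)$, where $\vec x$ is uniquely written as $\sum l_i\vec x_i+l\vec c$ with $0\leqslant l_i<p_i$, and $p_i\vec x_i=\vec c$. The functor $\tau$ is the twist by $(t-2)\vec c-\sum\vec x_i$. If $L$ is a line bundle and $\deg\cO(\vec x)$ is large enough, there is a non-zero map $L(-\vec x)\to L$. The cokernel of any such map is a sum of indecomposable torsion sheaves with distinct supports, and its length at $\lambda_i$ is congruent to $l_i$ modulo $p_i$. Moreover, $L(-\vec x_i)$ is the kernel of a map $L\to S$, where $S$ is simple, supported at $\lambda_i$, and $\dim\Hom(L,S)=1$.
\item[(W4)] For a line bundle $L$, the sum of the distinct bundles $L(-j\vec x_i)$, with $1\leqslant i\leqslant t$ and $0\leqslant j\leqslant p_i$, is a tilting complex. Its endomorphism algebra $B$ is the canonical algebra. The quiver of $B$ consists of $t$ paths, the \emph{arms}, which have the same source and the same sink and are otherwise disjoint. Each arrow spans the $\Hom$-space in which it lies. The arms are pairwise non-proportional vectors of the two-dimensional space $V=\Hom(L(-\vec c),L)$.
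\end{enumerate}

Fix a $G$-grading of $A$. Recall from Section~\ref{s1} that $\tau$ preserves gradability.

\begin{lem}\label{line}
There are gradable line bundles of arbitrarily small degree.
\end{lem}

\begin{proof}
The category $\tH$ contains a non-zero torsion sheaf $Z$. Otherwise the rank would bound lengths in $\tH$, and by \ref{simple} the sheaf $\cO$ would have finite length.

Let $r$ be the least positive rank of an object of $\tH$. By \ref{prop}, an indecomposable object of $\tH$ with positive rank is a vector bundle. So there is a graded vector bundle $X$ of rank $r$. By \eqref{rr}, there is a non-zero homogeneous map $X\to\tau^jZ$ for some $j$. Its kernel is a gradable vector bundle of rank $r$ and of smaller degree. Repeating this, we can make $\deg X$ as small as we wish. It remains to show that $r=1$.

Suppose that $\tH$ has an object whose rank is not a multiple of $r$, and choose one, $Y$, of least rank. We may take $Y$ indecomposable in $\tH$, hence a vector bundle. For $\deg X$ small enough, \eqref{rr} gives a non-zero homogeneous map $X\to\tau^jY$. Its image is gradable and has positive rank at most $r$, hence has rank $r$. Its cokernel is then gradable of rank $\rk Y-r$, contrary to the choice of $Y$.

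So $r$ divides the rank of every graded object, and in particular of every $P_x$. The classes $[P_x]$ generate $K_0(\cH)$, and $\rk\cO=1$. Hence $r=1$.
\end{proof}

\begin{lem}\label{tube}
For each $i$, the simple sheaves supported at $\lambda_i$ are gradable.
\end{lem}

\begin{proof}
Let $L$ be a graded line bundle. By \ref{line} and (W3), some graded line bundle has non-zero homogeneous maps to both $L$ and $\tau L$. The lengths at $\lambda_i$ of the two cokernels differ by $1$ modulo $p_i$. So one of these gradable cokernels has the form $U\oplus Z$, where $U$ is indecomposable, supported at $\lambda_i$, of length not divisible by $p_i$, and $Z$ is supported away from $\lambda_i$. We have $\chi(U,U)=1$, while $\chi(U,Z')=0$ for every summand $Z'$ of $Z$. So $[Z']$ is never a positive multiple of $[U]$. Decompose $U\oplus Z$ into indecomposable objects of $\tH$. By \ref{prop}, the one having $U$ as a summand is $U$ itself. Thus $U$ is gradable.

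Now let $U$ have minimal length among the gradable indecomposable sheaves supported at $\lambda_i$. If $U$ is not simple, then $\tau U$ maps onto the radical of $U$, so there is a non-zero homogeneous map $\tau U\to U$. It is not surjective, since $\tau U$ and $U$ have different tops. Its image contradicts the choice of $U$. Hence $U$ is simple, and the other simple sheaves at $\lambda_i$ are the $\tau^jU$.
\end{proof}

\begin{proof}[Proof of \ref{canonical}]
Assume that $A\#G$ is connected. If a line bundle $L$ is gradable, then so is $L(-\vec x_i)$, by \ref{tube} and (W3). By \ref{line}, we can therefore grade all the summands of a tilting complex as in (W4). Then $B$ is $G$-graded, and $B\#G$ is connected by \ref{conn}.

The arrows of $B$ are homogeneous, hence so are the arms. A graded plane with three pairwise non-proportional homogeneous vectors is concentrated in one degree. So all the arms have the same degree. After replacing the summands by $G$-translates, every path starting at the source has degree $1$, and then $B=B_1$. So $B\#G$ is a disjoint union of copies of $B$ indexed by $G$. This forces $G=1$.

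The same argument applies to derivations. Modulo an inner derivation, a derivation of $B$ vanishes on the idempotents $e_v$, so it multiplies each arrow by a scalar. The arms are then at least three pairwise non-proportional eigenvectors in $V$, so they have the same eigenvalue. Let $\mu_v$ be the eigenvalue of the paths from the source to $v$. The derivation is the commutator with $\sum\mu_ve_v$. Thus $\HH^1(B)=0$. Since Hochschild cohomology is a derived invariant \cite{rickard}, $\HH^1(A)=0$.
\end{proof}

\section{Proofs of the main results}\label{s5}

\begin{proof}[Proof of Theorem~\ref{main}]
If $A$ is not of type $Q$ for any $Q$, then (F1) and \ref{canonical} show that $\HH^1(A)=0$ and that every connected Galois covering of $A$ is an isomorphism. The identity of $A$ then has the required property.

Assume that $A$ is of type $Q$, and let $\widehat F$ be the connected covering with group $\pi=\pi_1(Q)$ from Section~\ref{s3}. Let $F\colon\cC=A\#G\to A$ be a connected Galois covering. With $\rho$, $g_x$ and $\psi$ as in \ref{compare}, put
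\[q(w,x)=(\rho(w)g_x,\,x)\quad\text{on objects},\qquad q(f)=\psi(f)\quad\text{on morphisms}.\]
A morphism $(w,x)\to(v,y)$ of $\widehat\cC$ has degree $v^{-1}w$, so its image under $\psi$ has degree $(\rho(v)g_y)^{-1}\rho(w)g_x$. Thus $q\colon\widehat\cC\to\cC$ is a functor. It satisfies $Fq=\varphi\widehat F$, where $\varphi=\psi\theta^{-1}$ fixes all objects. Since $\psi$ is bijective, for every $d\in G$ we have
\begin{equation}\label{pieces}
e_yA_de_x=\bigoplus_{u\in\pi,\ g_y^{-1}\rho(u)g_x=d}\psi(e_yE_ue_x).
\end{equation}
So if there is a non-zero morphism $(g,x)\to(h,y)$ in $\cC$, then $gg_x^{-1}$ and $hg_y^{-1}$ lie in the same left coset of $\rho(\pi)$. As $\cC$ is connected, there is only one coset, and $\rho$ is surjective.

Let $N=\ker\rho$. The functor $q$ is $N$-invariant and surjective on objects, and its fibres are the $N$-orbits. By \eqref{pieces}, the map
\[\bigoplus_{n\in N}\widehat\cC\bigl((nw,x),(v,y)\bigr)\to\cC\bigl(q(w,x),q(v,y)\bigr)\]
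is bijective. So $q$ is a Galois covering with group $N$, and $1\to N\to\pi\to G\to1$ is exact.

Finally, suppose that a connected Galois covering with group $\pi'$ has the same universal property. Then each of $\pi$ and $\pi'$ is a quotient of the other. A surjective endomorphism of a finitely generated free group is bijective, so $\pi'\simeq\pi$. Hence $\pi_1(A)$ is well defined. It depends only on $\cD^b(\md A)$, because an algebra derived equivalent to $A$ falls under the same case, with the same quiver $Q$ if there is one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorem~\ref{main}, $A$ is simply connected if and only if $\pi_1(A)=1$, and only type $Q$ remains to be considered. There $\pi_1(A)=1$ if and only if $Q$ is a tree. This is equivalent to $\HH^1(kQ)=0$ by \cite{cibils}, and $\HH^1(kQ)\simeq\HH^1(A)$ by \cite{rickard}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{covers}]
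Write $\cC=A\#G$, and take $\rho$ and $\Phi$ from the proof of \ref{compare}. Grade $kQ$ by $G$ through $\rho$. Then $kQ\#G=kQ'$ for a Galois covering of quivers $Q'\to Q$ with group $G$. The equivalence $\Phi$ takes $G$-graded complexes to $G$-graded complexes and preserves the degrees of maps. By \eqref{hom}, it induces a fully faithful triangle functor $\cD^b(\md kQ')\to\cD^b(\md\cC)$. The image contains all the ${}^gT_i$, so this functor is dense by \ref{conn}.
\end{proof}

\end{document}
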